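# There and back: a short proof of approximate null controllability for viscous non-resistive MHD with Navier conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the small-time global approximate null controllability theorem of Liao, Sueur and Zhang. We use a return flow that retraces its own path. Its boundary layer then cancels to leading order, by a single integration by parts. This removes the need for boundary-layer profiles and for the well-prepared dissipation method. The proof needs data in $H^7\times H^5$ instead of $H^{24}\times H^8$, and it brings the magnetic field exactly to zero.

## 1. Introduction

Let $d\in\{2,3\}$. Let $\Omega\subset\mathcal O\subset\mathbb R^d$ be smooth bounded simply connected domains with connected boundaries. Let $\Gamma$ be a nonempty open subset of $\partial\Omega$, with $\Gamma\subset\mathcal O$ and $\partial\Omega\setminus\Gamma\subset\partial\mathcal O$. This covers the setting of [LSZ2]: for $d=3$ that paper assumes $\partial\mathcal O$ simply connected, which makes $\mathcal O$ simply connected by van Kampen's theorem.

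Let $n$ be the outer normal to $\mathcal O$, and call a vector field *tangent* if its normal component vanishes on $\partial\mathcal O$. Given a smooth matrix field $M$, with no symmetry or sign condition, put
$$D(u)=\tfrac12(\nabla u+\nabla u^T),\qquad \mathcal N(u)=(D(u)n+Mu)_{\rm tan}.$$
We consider the following system, in which the controls are the unprescribed boundary values on $\Gamma$:
$$
\begin{cases}
\partial_tu+u\cdot\nabla u-B\cdot\nabla B-\Delta u+\nabla p=0&\text{in }(0,T)\times\Omega,\\
\partial_tB+u\cdot\nabla B-B\cdot\nabla u=0,\quad \operatorname{div}u=\operatorname{div}B=0&\text{in }(0,T)\times\Omega,\\
u\cdot n=0,\quad \mathcal N(u)=0,\quad B\cdot n=0&\text{on }(0,T)\times(\partial\Omega\setminus\Gamma),\\
(u,B)|_{t=0}=(u_a,B_a)&\text{in }\Omega.
\end{cases}\tag{1}
$$

**Theorem.** *Let $T>0$. Let $u_a\in H^7(\mathcal O)$ and $B_a\in H^5(\mathcal O)$ be tangent, with $\operatorname{div}u_a=0$ in $\Omega$ and $\operatorname{div}B_a=0$ in $\mathcal O$. For every sufficiently small $\varepsilon>0$, system (1) has a solution with*
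$$u\in C([0,T];H^1(\Omega))\cap L^2(0,T;H^2(\Omega)),\qquad B\in C([0,T];H^1(\Omega)),$$
*such that, with $C$ independent of $\varepsilon$,*
$$B(t)=0\ \text{ for }t\ge\varepsilon,\qquad \|u(T)\|_{H^1(\Omega)}+\|u(T)\|_{L^\infty(\Omega)}\le C\varepsilon^{1/8}.$$

### Previous results

The best previous result for (1) is Theorem 1.1 of Liao, Sueur and Zhang [LSZ2]. It makes $(u,B)(T)$ arbitrarily small in $H^1\cap L^\infty$, in the same class of solutions. It assumes in addition that $u_a\in H^{24}$, $B_a\in H^8$ and $\mathcal N(u_a)=0$ on $\partial\Omega\setminus\Gamma$. The theorem above contains it. We do not discuss their separate theorem on Lagrangian controllability.

For the Navier–Stokes equations with Navier conditions, small-time global null controllability is due to Coron, Marbach and Sueur [CMS] for weak solutions, and to Liao, Sueur and Zhang [LSZ1] for strong solutions. Rissel and Wang [RW] proved approximate controllability for weak solutions of resistive MHD. These works build boundary-layer profiles and control their moments, following Marbach's well-prepared dissipation method [Ma]. The recent work [TY] on chemotaxis–fluid systems also uses boundary-layer expansions. I know of no proof of the theorem of [LSZ2] other than the original one.

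### What is new

The proof in [LSZ2] uses three orders of controlled profiles, built with a proposition of [LSZ1]. It then estimates separately the tangential derivatives, the normal derivatives and the pressure of the remainder. We use no profiles, no control of the layer and no pressure estimates. We write
$$u=U+b+v+w.$$

- $U$ is a potential flow of size $1/\varepsilon$, acting during $[0,\varepsilon]$. It takes every particle out of $\overline\Omega$ at some time.
- $b$ is the exact solution of the linear problem that corrects the boundary condition of $U$.
- $v$ is the initial velocity, transported by $U$ and cut off outside $\Omega$.
- $w$ is a small remainder.

We choose $U$ **odd in time about $\varepsilon/2$**. Test functions transported by $U$ are then even in time, so the boundary force does no net work against them. Consequently $b$ is $O(\varepsilon^{1/4})$ in $L^2_tL^2_x$, although its energy bound is only $O(\varepsilon^{-1/4})$. The product of these two bounds controls $b$ in $L^2_tL^\infty_x$. This is what the nonlinear problem requires.

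Several ingredients are borrowed. The return method and the duality argument in Lemma 2 go back to Coron [C] and Glass [Gl]. The cut-offs of the data follow [CMS, RW, LSZ2]. Transporting the support of $B$ out of the domain is used for ideal MHD in [KNV, KO]. Conormal estimates for Navier conditions are due to Masmoudi and Rousset [MR]. In a flat channel, [CMSZ] cancels moments of the layer through the choice of the base flow. Our symmetry is the one behind Purcell's scallop theorem [P].

No controllability result is assumed. Besides textbook analysis, we use only the classical facts (F1) and (F2) below.

## 2. Preliminaries

Function spaces are over $\mathcal O$, and $L^pX$ means $L^p(0,T;X)$. The $L^2$ product and norm are $(\cdot,\cdot)$ and $\|\cdot\|$. We write $\bar\nabla f=(f,\nabla f)$. The letters $A_0,A_1,A_2$ denote smooth matrix fields. Constants in $\lesssim$ do not depend on $\varepsilon\in(0,\min(1,T/2))$.

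Fix $\varphi\in C^\infty(\overline{\mathcal O})$, positive in $\mathcal O$ and equal to $\operatorname{dist}(\cdot,\partial\mathcal O)$ near $\partial\mathcal O$. Extend $n$ by $-\nabla\varphi$, and extend $M$ smoothly to $\overline{\mathcal O}$.

Let $H$ be the space of divergence-free tangent $L^2$ fields. The orthogonal projector $P$ onto $H$ is bounded on every $H^k$. Put
$$V=H\cap H^1,\qquad W=H^1(0,T;H)\cap L^2H^2\subset C([0,T];V),$$
$$a(r,\psi)=2(D(r),D(\psi))+2\int_{\partial\mathcal O}Mr\cdot\psi .$$
By the divergence theorem, $a$ has the form $a(r,\psi)=(A_0\bar\nabla r,\bar\nabla\psi)$. Korn's inequality and the trace inequality $\|r\|_{L^2(\partial\mathcal O)}^2\lesssim\|r\|\,\|r\|_{H^1}$ give
$$a(r,r)\ge c\|r\|_{H^1}^2-C\|r\|^2.$$
Green's formula reads
$$a(r,\psi)=-(\Delta r,\psi)+2\int_{\partial\mathcal O}\mathcal N(r)\cdot\psi\qquad(r\in H^2,\ \psi\in V).\tag{2}$$

**(F1) Stationary Stokes regularity** [BdV, SS]. If $r\in V$ and $2(D(r),D(\psi))=(g,\psi)+\int_{\partial\mathcal O}\gamma\cdot\psi$ for all $\psi\in V$, then
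$$\|r\|_{H^2}\lesssim\|g\|+\|\gamma\|_{H^{1/2}(\partial\mathcal O)}+\|r\|_{H^1}.$$
The same holds for the form $a$, after moving the friction term into $\gamma$.

**(F2) Vector potentials** [ABDG]. For $d=3$, every field in $H\cap H^5$ equals $\operatorname{curl}\Psi$ for some $\Psi\in H^6$ with $\Psi\times n=0$ on $\partial\mathcal O$. For $d=2$, read $\operatorname{curl}=\nabla^\perp$, with a stream function $\Psi$ vanishing on $\partial\mathcal O$.

### Conormal norms

We identify a vector field $Z$ with the operator $Z\cdot\nabla$. The fields $Z_0=\varphi n$ and $Z_i=e_i-n_in$ ($1\le i\le d$) are smooth and tangent. A field $r=(r_1,\dots,r_d)$ decomposes as
$$r\cdot\nabla=\sum_{j=0}^dr_jZ_j,\qquad r_0:=(r\cdot n)/\varphi.\tag{3}$$
In particular every smooth tangent field, such as $[Z_i,Z_j]$, is a combination of the $Z_j$ with smooth coefficients.

Let $Z^I$ denote a product of $|I|$ of these fields. The spaces $\mathcal H^m$ and $\mathcal W^m$ are defined by the norms
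$$\|f\|_m=\sum_{|I|\le m}\|Z^If\|,\qquad \|f\|_{m,\infty}=\sum_{|I|\le m}\|Z^If\|_{L^\infty}.$$
In boundary normal coordinates $(x',x_d)$, with $x_d=\varphi$, one may equivalently use the commuting fields $\mathcal Z=(\nabla',\Theta)$, where $\Theta=x_d\partial_d$.

Smooth functions are dense for the $L^2$-based norms used below. To see this, mollify in $(x',\log x_d)$, and then approximate the function being mollified in the ordinary Sobolev norm. A zero boundary trace, and hence tangency, can be preserved.

**Lemma 1.**

(a) *$\|f\|_k^2\lesssim\|f\|\,\|f\|_{2k}$. If $|I|+|J|\le m$, then*
$$\|Z^If\,Z^Jg\|\lesssim\|f\|_{L^\infty}\|g\|_m+\|f\|_m\|g\|_{L^\infty}.$$

(b) *If $r$ is tangent and $0\le j\le d$, then*
$$\|r_j\|_m\lesssim\|r\|_{m+1}+\|\operatorname{div}r\|_m\lesssim\|\bar\nabla r\|_m.$$
*The same holds for the norms $\|\cdot\|_{m,\infty}$.*

(c) *$\|f\|_{k,\infty}^2\lesssim\|f\|\,\|\bar\nabla f\|_{2k+3}$ and $\|f\|_{k,\infty}^2\lesssim\|\bar\nabla f\|\,\|f\|_{2k+3}$.*

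*Proof.* (a) These are the standard Gagliardo–Nirenberg–Moser inequalities (see [Gu]). Their usual proof by integration by parts applies, since the $Z_j$ produce no boundary terms.

(b) Only $r_0$ near the boundary needs attention. There,
$$r_0=\int_0^1\big(\partial_d(r\cdot n)\big)(x',sx_d)\,ds,\qquad \partial_d(r\cdot n)=\sum_{i\ge1}Z_ir_i-\operatorname{div}r.$$
The average in $s$ commutes with $\mathcal Z$ and is bounded on $L^2$ and on $L^\infty$.

(c) We may assume that $f$ is smooth, with compact support in the closed half-space. If $\alpha+\alpha'=2k+3$, integration in $x_d$ gives
$$\sup_{x_d}\|\langle\nabla'\rangle^{k+3/2}f(\cdot,x_d)\|_{L^2}^2\le2\|\langle\nabla'\rangle^{\alpha}f\|\,\|\langle\nabla'\rangle^{\alpha'}\partial_df\|.$$
Take $\alpha=0$ or $\alpha'=0$. Since $H^{3/2}(\mathbb R^{d-1})\subset L^\infty$, this handles the derivatives that do not contain $\Theta$.

The fields $\mathcal Z$ are antisymmetric for the measure $dx/x_d$. Hence, for $|\nu|\le k+1$,
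$$\int|\mathcal Z^\nu\Theta f|^2\,\frac{dx}{x_d}=\Big|\int\partial_df\;\mathcal Z^{2\nu}\Theta f\,dx\Big|=\Big|\int f\;\partial_d\mathcal Z^{2\nu}\Theta f\,dx\Big|.$$
The embedding $H^2(\mathbb R^d)\subset L^\infty$ in the variables $(x',\log x_d)$ now handles the remaining derivatives. ∎

For tangent $r$, formula (3) and parts (a), (b) give
$$\|\operatorname{div}(r\otimes r)\|_m\lesssim\big(\|r\|_{1,\infty}+\|\operatorname{div}r\|_{L^\infty}\big)\big(\|r\|_{m+1}+\|\operatorname{div}r\|_m\big).\tag{4}$$

### Lie derivatives

For a tangent field $Z$ with Jacobian matrix $\nabla Z$, put
$$\mathcal L_Zf=Zf+(\nabla Z)^Tf,\qquad \mathcal K_Z\psi=Z\psi-(\nabla Z)\psi+(\operatorname{div}Z)\psi .$$
For smooth tangent $Z$ and $Z'$, direct computation gives
$$(\mathcal L_Zf,\psi)=-(f,\mathcal K_Z\psi),\qquad \mathcal L_Z\nabla q=\nabla(Zq),\qquad[\mathcal L_Z,\mathcal L_{Z'}]=\mathcal L_{[Z,Z']}.\tag{5}$$
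We need two consequences.

First, the evolution $\partial_t\psi+\mathcal K_{Z(t)}\psi=0$ preserves $H$. Indeed, $(\psi,\nabla q)$ is constant whenever $\partial_tq+Zq=0$.

Second, $\mathcal K_Z$ maps $V$ into $H$. Therefore, for $r\in V$,
$$P\mathcal L_Zr=Zr+R_Zr,\qquad R_Z:=(\mathcal K_Z-Z)+P(\mathcal L_Z-\mathcal K_Z).\tag{6}$$
Both brackets are multiplications by smooth matrices. *The operators $P$ and $R_Z$ are bounded for each of the norms $\|\cdot\|_m$ and $\|\bar\nabla\cdot\|_m$.* This follows by induction on $m$, because (5) and (6) give $ZPf=P\mathcal L_Zf-R_ZPf$.

## 3. A return flow that retraces its path

Let $\mathcal G$ be the space of smooth tangent gradient fields on $\overline{\mathcal O}$ whose divergence vanishes in $\Omega$.

Let $\omega=\overline{\mathcal O}\setminus\overline\Omega$. This set meets $\partial\mathcal O$. Otherwise $\partial\mathcal O$ would be contained in the connected hypersurface $\partial\Omega$, hence equal to it, which contradicts $\emptyset\ne\Gamma\subset\mathcal O$. Being relatively open, $\omega$ also meets $\mathcal O$.

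**Lemma 2.** *There exist a smooth field $Y(s,x)$ compactly supported in $0<s<1$, a finite smooth partition of unity $(\chi_l)$ on $\overline{\mathcal O}$, and nonempty open intervals $I_l\subset(0,\frac12)$, such that:*

1. *$Y(s)\in\mathcal G$ and $Y(1-s)=-Y(s)$ for all $s$;*
2. *the flow $\phi_s$ of $Y$ satisfies $\operatorname{dist}(\phi_s(\operatorname{supp}\chi_l),\Omega)\ge c_0>0$ for $s\in I_l$.*

*Proof.* Fix $x\in\overline{\mathcal O}$, and let $\xi\in\mathbb R^d$ be orthogonal to $X(x)$ for every $X\in\mathcal G$. By $W^{2,4}$ regularity for the Neumann problem and the embedding $W^{2,4}\subset C^1$, there is $G\in L^{4/3}$ such that
$$\int_{\mathcal O}G\,\Delta\theta=\xi\cdot\nabla\theta(x)\qquad\text{for all smooth }\theta\text{ with }\partial_n\theta=0.$$
By Weyl's lemma, $G$ is harmonic in $\mathcal O\setminus\{x\}$. We may choose $\Delta\theta$ to be any mean-zero test function on a ball in $\omega\cap\mathcal O$, and then the right side vanishes. So $G$ is constant on that ball, and by analyticity it is constant almost everywhere.

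Hence $\xi\cdot\nabla\theta(x)=0$ for all $\theta$ with $\partial_n\theta=0$. This forces $\xi=0$ if $x\in\mathcal O$, and $\xi$ normal if $x\in\partial\mathcal O$. Thus the values of $\mathcal G$ at $x$ fill $\mathbb R^d$ in the first case and $T_x\partial\mathcal O$ in the second.

Consider the group of diffeomorphisms of $\overline{\mathcal O}$ generated by the flows of fields in $\mathcal G$. By the inverse function theorem, each orbit is open in $\mathcal O$ or in $\partial\mathcal O$. By connectedness, the orbits are exactly $\mathcal O$ and $\partial\mathcal O$, and both meet $\omega$. By compactness, finitely many sets $g_l^{-1}(\omega)$, with $g_l$ in the group, cover $\overline{\mathcal O}$. Let $(\chi_l)$ be subordinate to this cover.

On $[0,\frac12]$, run finitely many fields of $\mathcal G$ one after another, each multiplied by a bump function of $s$. Choose them so that the flow visits each $g_l$ and pauses there during an interval $I_l$. Extend $Y$ to $[\frac12,1]$ by oddness. ∎

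From now on,
$$U(t)=\varepsilon^{-1}Y(t/\varepsilon),\qquad\lambda=\varepsilon^{-1}\mathbf 1_{[0,\varepsilon]}.$$
Thus $\|U(t)\|_{C^k}\lesssim\lambda(t)$ for every $k$, and $\int\lambda=1$. Since $U$ is a gradient, so are $\Delta U$ and $\partial_tU+U\cdot\nabla U$. For the same reason, $\mathcal L_Ur=U\cdot\nabla r+r\cdot\nabla U$.

## 4. Three linear estimates

Put $a_U(r,\psi)=a(r,\psi)+(\mathcal L_Ur,\psi)$. By Lions' theorem, for $\ell\in L^2V'$ the problem
$$\frac d{dt}(r,\psi)+a_U(r,\psi)=\ell(\psi)\quad\text{for all }\psi\in V,\qquad r(0)=0,\tag{7}$$
has a unique solution $r\in C([0,T];H)\cap L^2V$. The same is true with $a$ in place of $a_U$, which we call the *Stokes problem*.

**Lemma 3.** *Let $r$ solve the Stokes problem with $\ell(\psi)=(g,\psi)+\int_{\partial\mathcal O}\gamma\cdot\psi$. Suppose that $\gamma=0$ for $t>\varepsilon$, and that $\|\gamma\|_{H^{1/2}}+\varepsilon\|\partial_t\gamma\|_{H^{1/2}}\le Q$ on $[0,\varepsilon]$. Then*
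$$\|r\|_W\lesssim\|g\|_{L^2L^2}+\varepsilon^{1/4}Q.$$

*Proof.* Extend the data by zero and solve on $(0,\infty)$. Fix $\sigma>0$ such that $a+\sigma(\cdot,\cdot)$ is coercive, and let $\hat r(\tau)=\int_0^\infty e^{-(\sigma+i\tau)t}r\,dt$. Set $N^2=\langle\tau\rangle\|\hat r\|^2+\|\hat r\|_{H^1}^2$.

Test the transformed equation with $\hat r$, and take real and imaginary parts. With the trace inequality, this gives
$$N^2\lesssim\|\hat g\|\,\|\hat r\|+\|\hat\gamma\|_{H^{1/2}}\|\hat r\|^{1/2}\|\hat r\|_{H^1}^{1/2}\le N\big(\langle\tau\rangle^{-1/2}\|\hat g\|+\langle\tau\rangle^{-1/4}\|\hat\gamma\|_{H^{1/2}}\big).$$
Combining this with (F1),
$$\langle\tau\rangle\|\hat r\|+\|\hat r\|_{H^2}\lesssim\|\hat g\|+\langle\tau\rangle^{1/4}\|\hat\gamma\|_{H^{1/2}}.$$
Integration by parts in $t$ gives $\|\hat\gamma\|_{H^{1/2}}\lesssim Q\varepsilon/(1+\varepsilon|\tau|)$. Plancherel's theorem concludes the proof. ∎

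We also use the *adjoint problem*: given $g\in L^2H$, find $\psi$ such that
$$a_U(y,\psi)=(y,\partial_t\psi+g)\quad\text{for all }y\in V,\qquad\psi(T)=0.\tag{8}$$
Lions' theorem gives a solution in $L^2V$. It belongs to $W$ by Lemma 3, applied with time reversed, with $M^T$ in place of $M$, and with source $g+\mathcal K_U\psi$.

The next lemma is our only higher-order estimate for the velocity. Define
$$E_m(r;t)=\sup_{[0,t]}\|r\|_m+\|\bar\nabla r\|_{L^2(0,t;\mathcal H^m)},\qquad E_m(r)=E_m(r;T).$$

**Lemma 4.** *Let $r$ solve (7) with $\ell(\psi)=(f,\psi)+(F,\bar\nabla\psi)$, where $f,F\in L^2\mathcal H^m$. Then, for $t\le T$,*
$$E_m(r;t)\lesssim\|f\|_{L^1(0,t;\mathcal H^m)}+\|F\|_{L^2(0,t;\mathcal H^m)}.$$

*Proof.* For $m=0$ this is the energy estimate, since $|(\mathcal L_Ur,r)|\lesssim\lambda\|r\|^2$ and $\int\lambda=1$.

Assume the lemma for $m$, and let $f,F\in L^2\mathcal H^{m+1}$. Let $Z$ be one of the $Z_j$. We show that $\rho=P\mathcal L_Zr\in L^2H$ solves a problem of the same form.

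For $\psi\in V\cap H^2$ we have $\mathcal K_Z\psi\in V$. Integration by parts along $Z$ gives
$$\ell(-\mathcal K_Z\psi)=(\mathcal L_Zf,\psi)+(ZF+A_1F,\bar\nabla\psi).$$
In the same way, by (5) and (6), every smooth $y\in V$ satisfies
$$a_U(y,-\mathcal K_Z\psi)=a_U(P\mathcal L_Zy,\psi)+(\mathcal L_{[Z,U]}y,\psi)+(A_2\bar\nabla y-A_0\bar\nabla R_Zy,\bar\nabla\psi).$$

Now let $\psi\in W$ solve (8) for an arbitrary $g\in L^2H$. The first term on the right becomes $(P\mathcal L_Zy,\partial_t\psi+g)$. In this form the identity extends by density to all $y\in V$, and so to $y=r(t)$.

The function $-\mathcal K_Z\psi$ lies in $L^2V$ and vanishes at $T$. By (5), its time derivative is the functional $y\mapsto(P\mathcal L_Zy,\partial_t\psi)$, which lies in $L^2V'$. We may therefore use it as a test function in (7). The terms $(\rho,\partial_t\psi)$ cancel, and we get
$$\int_0^T(\rho,g)\,dt=\int_0^T\big[(f',\psi)+(F',\bar\nabla\psi)\big]\,dt,$$
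where
$$f'=\mathcal L_Zf-\mathcal L_{[Z,U]}r,\qquad F'=ZF+A_1F-A_2\bar\nabla r+A_0\bar\nabla R_Zr.$$
The solution of (7) with data $(f',F')$ satisfies the same identity for every $g$. Hence it equals $\rho$.

Since $[Z,U]$ is tangent,
$$\|f'\|_m\lesssim\|f\|_{m+1}+\lambda\|r\|_{m+1},\qquad\|F'\|_m\lesssim\|F\|_{m+1}+\|\bar\nabla r\|_m.$$
Both are square integrable in time by the induction hypothesis, because $\|r\|_{m+1}\lesssim\|\bar\nabla r\|_m$. Apply the induction hypothesis to $r$ and to $\rho$, use $Zr=\rho-R_Zr$, and sum over $Z$. This yields
$$E_{m+1}(r;t)\lesssim\|f\|_{L^1(0,t;\mathcal H^{m+1})}+\|F\|_{L^2(0,t;\mathcal H^{m+1})}+\int_0^t\lambda\|r\|_{m+1}.$$
Gronwall's lemma concludes the proof. ∎

Where $\operatorname{div}u=0$, the induction equation is $\partial_tB+\mathcal K_uB=0$. Put $\mu(u)=\|\bar\nabla u\|_{1,\infty}+\|\bar\nabla u\|_5$. Lemma 1(c), applied to $\bar\nabla u$ with $k=1$, gives
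$$\mu(u)\lesssim\|u\|_{H^2}^{1/2}\|\bar\nabla u\|_5^{1/2}+\|\bar\nabla u\|_5.\tag{9}$$

**Lemma 5.** *Let $u\in L^1(0,\varepsilon;H^2)$ be tangent, with $\int_0^\varepsilon\mu(u)\le Q$. Let $B^0\in V\cap H^5$. Then the problem $\partial_tB+\mathcal K_uB=0$, $B(0)=B^0$, has a unique solution $B\in C([0,\varepsilon];V)$. Its support is carried by the flow of $u$, and*
$$\|B(t)\|_{1,\infty}+\|B(t)\|_5\le C(Q,B^0).$$
*If $\tilde B$ corresponds to another such field $\tilde u$, then*
$$\|B(t)-\tilde B(t)\|\le C(Q,B^0)\,\|u-\tilde u\|_{L^1(0,\varepsilon;H^1)}.$$

*Proof.* First let $u$ be smooth. The method of characteristics and Section 2 give a solution in $C([0,\varepsilon];V\cap H^5)$ whose support is carried by the flow. Put $N=\|B\|_{1,\infty}+\|B\|_5$. By (3), $(\partial_t+u\cdot\nabla)Z^IB$ is a linear combination of the terms
$$Z^I(B\cdot\nabla u-B\operatorname{div}u),\qquad u_j[Z^I,Z_j]B,\qquad (Z^JZ_iu_j)(Z^{J'}Z_jB)\quad\text{with }|J|+|J'|=|I|-1.$$
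Lemma 1(b) gives $\|u_j\|_{1,\infty}+\|u_j\|_5\lesssim\mu(u)$. So these terms are $O(\mu(u)N)$ in $L^\infty$ when $|I|\le1$. By Lemma 1(a), they are $O(\mu(u)N)$ in $L^2$ when $|I|\le5$. The $L^\infty$ and $L^2$ transport estimates give
$$N(t)\le N(0)+C\int_0^t\mu(u)N,$$
and Gronwall's lemma bounds $N$.

Next,
$$\|(\partial_t+u\cdot\nabla)\nabla B\|\lesssim\mu(u)\|\nabla B\|+N\|u\|_{H^2},\tag{10}$$
which bounds $B$ in $L^\infty H^1$. The difference $B-\tilde B$ solves the equation for $B$ with source $-\mathcal K_{u-\tilde u}\tilde B$. By (3) and Lemma 1(b), this source has $L^2$ norm $\lesssim\|u-\tilde u\|_{H^1}\|\tilde B\|_{1,\infty}$. This proves the difference estimate.

In general, approximate $u$ by smooth tangent fields in the norm $\int_0^\varepsilon(\|u\|_{H^2}+\|\bar\nabla u\|_5)$, which controls $\int_0^\varepsilon\mu(u)$ by (9). The flows converge uniformly, the solutions converge in $C([0,\varepsilon];H)$, and the bounds persist. By (10), $\nabla B$ solves a transport equation with velocity in $L^1W^{1,\infty}$ and source in $L^1L^2$. It is therefore continuous in $L^2$. Uniqueness follows from the $L^2$ estimate. ∎

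## 5. The boundary layer cancels

Let $b$ be the solution of (7) with $\ell(\psi)=-a(U,\psi)$. It does not depend on the initial data.

**Proposition 6.** *For every $m$,*
$$E_m(b)\lesssim\varepsilon^{-1/4},\qquad\|b\|_W\lesssim\varepsilon^{-3/4},\tag{11}$$
$$\|b\|_{L^2L^2}\lesssim\varepsilon^{1/4},\tag{12}$$
$$\|b\|_{L^2\mathcal W^m}\lesssim1,\qquad\|b\|_{L^2\mathcal H^m}\lesssim\varepsilon^{1/8}.\tag{13}$$

*Proof of (11).* Put $\gamma=-2\mathcal N(U)$. Since $\Delta U$ is a gradient, (2) gives
$$\ell(\psi)=\int_{\partial\mathcal O}\gamma\cdot\psi=\int_{\mathcal O}\operatorname{div}\big(e^{-\varphi/\sqrt\varepsilon}(\gamma\cdot\psi)\,n\big).$$
Each $(Z_j\varphi)/\varphi$ is smooth, so $\|e^{-\varphi/\sqrt\varepsilon}\|_m\lesssim\varepsilon^{1/4}$. Expanding the divergence, we obtain $\ell(\psi)=(f,\psi)+(F,\bar\nabla\psi)$ with
$$\|f\|_m\lesssim\varepsilon^{-1/4}\lambda,\qquad \|F\|_m\lesssim\varepsilon^{1/4}\lambda.$$
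Since $\|\lambda\|_{L^1}=1$ and $\|\lambda\|_{L^2}=\varepsilon^{-1/2}$, Lemma 4 gives the first bound.

For the second, apply Lemma 3 with $g=-\mathcal L_Ub$ and $Q\lesssim\varepsilon^{-1}$. As $U$ is tangent, $\|g\|_{L^2L^2}\lesssim\varepsilon^{-1/2}E_1(b)\lesssim\varepsilon^{-3/4}$.

*Proof of (12).* Given $\psi_0\in V$, solve
$$\partial_t\psi+\mathcal K_U\psi=0\ \text{ on }[0,\varepsilon],\qquad\psi(\varepsilon)=\psi_0.$$
Then $\psi(t)\in V$ and $\|\psi(t)\|_{H^1}\lesssim\|\psi_0\|_{H^1}$. Because $U(\varepsilon-t)=-U(t)$, the function $\psi(\varepsilon-t)$ solves the same equation. It agrees with $\psi(t)$ at $t=\varepsilon/2$, so $\psi(\varepsilon-t)=\psi(t)$.

Test the equation of $b$ with $\psi$. By (5) the transport terms cancel, leaving
$$(b(\varepsilon),\psi_0)=-\int_0^\varepsilon a(U,\psi)\,dt-\int_0^\varepsilon a(b,\psi)\,dt.$$
**The first integral vanishes, because its integrand is odd about $\varepsilon/2$.** Hence
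$$|(b(\varepsilon),\psi_0)|\lesssim\varepsilon^{1/2}E_0(b)\,\|\psi_0\|_{H^1}\lesssim\varepsilon^{1/4}\|\psi_0\|_{H^1}.\tag{14}$$

Now put $g=b\,\mathbf 1_{(\varepsilon,T)}$, and let $\tilde\psi$ solve (8) with $a$ in place of $a_U$. Lemma 3 gives $\|\tilde\psi(\varepsilon)\|_{H^1}\lesssim\|g\|_{L^2L^2}$. On $(\varepsilon,T)$ we have $U=0$, so $\frac d{dt}(b,\tilde\psi)=-\|b\|^2$. By (14),
$$\|g\|_{L^2L^2}^2=(b(\varepsilon),\tilde\psi(\varepsilon))\lesssim\varepsilon^{1/4}\|g\|_{L^2L^2}.$$
On the remaining interval, $\|b\|_{L^2(0,\varepsilon;L^2)}\le\varepsilon^{1/2}E_0(b)\lesssim\varepsilon^{1/4}$. This proves (12).

*Proof of (13).* By Lemma 1(c),
$$\|b\|_{L^2\mathcal W^m}^2\lesssim\|b\|_{L^2L^2}\,E_{2m+3}(b)\lesssim1.$$
Lemma 1(a), used twice, gives $\|b\|_m\lesssim\|b\|^{3/4}\|b\|_{4m}^{1/4}$. Therefore $\|b\|_{L^2\mathcal H^m}\lesssim\varepsilon^{3/16-1/16}=\varepsilon^{1/8}$. ∎

## 6. Proof of the theorem

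Let $\beta_l(t)$ be a fixed smooth function of $t/\varepsilon$, equal to $1$ before the interval $\varepsilon I_l$ and to $0$ after it.

### Step 1. Removing the initial velocity

Solve $\partial_t\alpha_l+\mathcal L_U\alpha_l=0$ with $\alpha_l(0)=\chi_lu_a$. Put
$$v=P\sum_l\beta_l\alpha_l+\beta_1\,(u_a-Pu_a),\qquad\xi=\sum_l\beta_l'\alpha_l.$$
Then $v$ is tangent, $v(0)=u_a$, and $v=0$ for $t\ge\varepsilon$. Its divergence $\beta_1\operatorname{div}u_a$ vanishes in $\Omega$. Since $v$ is a fixed function of $(t/\varepsilon,x)$,
$$\|v\|_{H^7}+\varepsilon\|\partial_tv\|_{H^6}\lesssim1.$$
The field $v$ differs from $\sum\beta_l\alpha_l$ by a gradient. So (5) gives
$$(\partial_tv+\mathcal L_Uv,\psi)=(\xi,\psi)\qquad(\psi\in V).\tag{15}$$
By Lemma 2, $\xi=0$ in $\Omega$.

Put $h=b+v$. From (13), (4) and the embedding $H^7\subset W^{5,\infty}$ we get
$$J(t):=\int_0^t\|h\|_{5,\infty}^2\lesssim1,\qquad\|\operatorname{div}(h\otimes h)\|_{L^1\mathcal H^5}\lesssim\varepsilon^{1/8}.\tag{16}$$

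### Step 2. Removing the magnetic field

Let $\Lambda\ge1$ be a constant, to be fixed in Step 3. Define
$$\mathcal S=\Big\{w\in W:\ \|w\|_W\le\varepsilon^{-1},\quad E_5(w;t)\le\Lambda\varepsilon^{1/8}e^{\Lambda J(t)}\ \text{ for all }t\le T\Big\}.$$
This set is nonempty and convex. It is compact in $L^2V$, by the Aubin–Lions lemma and lower semicontinuity of the norms.

We take $\varepsilon$ so small, depending on $\Lambda$, that $E_5(w)^2\le\varepsilon^{1/8}$ for all $w\in\mathcal S$. The implicit constants in Steps 2 and 3 are then independent of $\Lambda$.

Given $w\in\mathcal S$, put $r=h+w$ and $u=U+r$. By (9), for $y=b$ and for $y=w$,
$$\int_0^\varepsilon\mu(y)\lesssim\varepsilon^{1/2}\big(\|y\|_W^{1/2}E_5(y)^{1/2}+E_5(y)\big)\lesssim1.$$
Here we used (11) for $b$. The same bound is immediate for $U$ and $v$, so $\int_0^\varepsilon\mu(u)\lesssim1$.

By (16) and Lemma 1(c), $\|r\|_{L^2\mathcal W^1}\lesssim1$. Gronwall's lemma then shows that the flow $\Phi_t$ of $u$ satisfies
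$$|\Phi_t-\phi_{t/\varepsilon}|\lesssim\int_0^\varepsilon\|r\|_{L^\infty}\lesssim\varepsilon^{1/2}\qquad(t\le\varepsilon).\tag{17}$$

Write $B_a=\operatorname{curl}\Psi$ as in (F2). The fields $\operatorname{curl}(\chi_l\Psi)$ belong to $V\cap H^5$, are supported in $\operatorname{supp}\chi_l$, and sum to $B_a$. Let $B_l$ be their evolutions under $u$, given by Lemma 5. Set
$$B=\sum_l\beta_lB_l\ \text{ on }[0,\varepsilon],\qquad B=0\ \text{ on }[\varepsilon,T].$$
Then $B\in C([0,T];V)$, $B(0)=B_a$, and
$$\|B\|_{1,\infty}+\|B\|_5\lesssim\mathbf 1_{[0,\varepsilon]}.\tag{18}$$
Moreover $\partial_tB+\mathcal K_uB=\sum\beta_l'B_l$. For small $\varepsilon$, the right side vanishes in $\Omega$, by Lemma 2 and (17). Since $\operatorname{div}u=0$ in $\Omega$, the field $B$ solves the induction equation of (1).

### Step 3. The fixed point

Let $w^*$ be the solution of (7) with
$$\ell(\psi)=-a(v,\psi)+(r\otimes r-B\otimes B,\nabla\psi).$$
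We claim that $w^*\in\mathcal S$.

Apply Lemma 4 with $f=-\operatorname{div}(h\otimes h)$, putting all other terms in $F$. By Lemma 1(a) and (18),
$$\|F\|_5\lesssim\mathbf 1_{[0,\varepsilon]}+\|w\|_{L^\infty}\|w\|_5+\|h\|_{5,\infty}\|w\|_5.$$
The middle term has $L^2_t$ norm $\lesssim E_5(w)^2\le\varepsilon^{1/8}$. Using (16) and the definition of $\mathcal S$, we get
$$E_5(w^*;t)\lesssim\varepsilon^{1/8}+\Lambda\varepsilon^{1/8}\Big(\int_0^tJ'e^{2\Lambda J}\Big)^{1/2}\lesssim\Lambda^{1/2}\varepsilon^{1/8}e^{\Lambda J(t)}.$$
We fix $\Lambda$ so large that this implies $E_5(w^*;t)\le\Lambda\varepsilon^{1/8}e^{\Lambda J(t)}$.

By (2), $w^*$ also solves the Stokes problem with
$$g=\Delta v-\mathcal L_Uw^*+\operatorname{div}(B\otimes B-r\otimes r),\qquad\gamma=-2\mathcal N(v).$$
In $L^2L^2$, the term $\mathcal L_Uw^*$ is $O(\varepsilon^{-1/2})$. By (4), the term $\operatorname{div}(r\otimes r)$ is $O(\varepsilon^{-1/4})$, because $\|r\|_{L^2\mathcal W^1}\lesssim1$ and $\sup_t\|r\|_1\lesssim\varepsilon^{-1/4}$. The other two terms are $O(1)$, by (4) and (18). Lemma 3 gives $\|w^*\|_W\lesssim\varepsilon^{-1/2}$. Thus $w^*\in\mathcal S$ for small $\varepsilon$.

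For fixed $\varepsilon$, the map $w\mapsto r\otimes r-B\otimes B$ is Lipschitz from $\mathcal S\subset L^2V$ to $L^2L^2$. For $r\otimes r$, this holds because $V\subset L^4$ and $r$ is bounded in $L^\infty L^4$. For $B\otimes B$, it follows from (18) and the difference estimate in Lemma 5.

By Lemma 4 with $m=0$, the map $w\mapsto w^*$ is therefore continuous on $\mathcal S$. Schauder's theorem gives a fixed point $w=w^*$.

### Step 4. The fixed point solves (1)

The field $u=U+b+v+w$ is tangent and satisfies $u(0)=u_a$. It belongs to $H^1(0,T;L^2)\cap L^2H^2\subset C([0,T];H^1)$.

Add the equations for $b$ and $w$ to (15). Recall that $\partial_tU+U\cdot\nabla U$ is a gradient and that $\operatorname{div}r=\operatorname{div}v$. We obtain
$$(\partial_tu+u\cdot\nabla u-B\cdot\nabla B,\psi)+a(u,\psi)=(\xi-r\operatorname{div}v,\psi)\qquad(\psi\in V).\tag{19}$$
Use (2), first with compactly supported $\psi$. This gives $p\in L^2H^1$ such that
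$$\partial_tu+u\cdot\nabla u-B\cdot\nabla B-\Delta u+\nabla p=\xi-r\operatorname{div}v\quad\text{in }\mathcal O.$$
The right side vanishes in $\Omega$. Every smooth tangent field on $\partial\mathcal O$ is the trace of an element of $V$, so (19) then gives $\mathcal N(u)=0$ on $\partial\mathcal O$.

Together with Step 2, this shows that the restriction of $(u,p,B)$ to $\Omega$ solves (1) in the required class, with $B=0$ for $t\ge\varepsilon$.

### Step 5. The final state

Let $\zeta(t)$ be smooth, with $\zeta=0$ on $[0,T/2]$ and $\zeta(T)=1$. The field $\zeta b$ solves (7) with $\ell(\psi)=(\zeta'b,\psi)$. By Lemma 4 and (13), $E_5(\zeta b)\lesssim\varepsilon^{1/8}$. Since $\Lambda$ is now fixed, $y=\zeta u=\zeta(b+w)$ satisfies
$$E_5(y)\lesssim\varepsilon^{1/8}.$$

By (19), $\zeta^2u$ solves the Stokes problem with $g=2\zeta'y-\operatorname{div}(y\otimes y)$ and $\gamma=0$. Lemma 3, inequality (4) and Lemma 1(c) give
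$$\|u(T)\|_{H^1}\lesssim E_5(y)+E_5(y)^2\lesssim\varepsilon^{1/8}.$$
Finally, by Lemma 1(c),
$$\|u(T)\|_{L^\infty}^2\lesssim\|u(T)\|_{H^1}\|y(T)\|_3\lesssim\varepsilon^{1/4}.$$
This proves the theorem. ∎
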